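# Flat sectors in CAT(0) 2-complexes via projection onto horoballs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie proved that, away from its endpoints, a segment in the Tits boundary of a CAT(0) 2-complex bounds a flat sector. We give a short proof. Projecting a base point onto the intersections of two horoballs produces an embedded surface. One area estimate shows that this surface is flat away from its boundary, and a convex function cuts out a piece containing the sector.

## 1. Introduction

A *CAT(0) 2-complex* here is a polygonal complex $X$ such that:

- each closed 2-cell is a Riemannian polygon with geodesic sides and angles in $(0,\pi]$, and the cells are glued isometrically;
- there are finitely many isometry types of cells;
- the path metric is complete and CAT(0).

A *flat sector* in $X$ is an isometrically embedded copy of a closed convex sector of $\mathbb R^2$.

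**Theorem (Xie).** *Let $X$ be a CAT(0) 2-complex and let $\gamma:[0,h]\to\partial_TX$ be a geodesic of length $h\le\pi$ in its Tits boundary. For every $\epsilon\in(0,h/2)$ there is a flat sector $S\subset X$ with $\partial_TS=\gamma([\epsilon,h-\epsilon])$.*

For $\epsilon\ge h/2$ the interval is a point or empty, and there is nothing to prove.

**Previous work.** This is Theorem 3.1 of the 2003 preprint version of [X]. There $X$ is locally compact and has a cocompact action by cellular isometries, so it has finitely many isometry types of cells. The published version works under the latter, weaker assumption, as we do.

The proof in the preprint has three parts.

1. Following a suggestion of Kleiner, it studies the homological support set of an ideal triangle. Local homology and homotopies of loops in links show that this set is a surface.
2. It extends geodesics inside the support set and studies their endpoints, to obtain a convex cone over most of $\gamma$.
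3. It applies to this cone the Gauss–Bonnet theorem of Kawamura and Ohtsuka [KO], which relates the total curvature of a noncompact surface to its Tits metric.

I know of no other proof. Bestvina–Kleiner–Sageev [BKS] and Huang [H] prove related results on quasiflats, in piecewise Euclidean 2-complexes and in cube complexes respectively. They also use support sets.

**What is new.** The contribution is the proof, which uses none of the three parts above. The surface is given by an explicit map whose inverse is a pair of Busemann functions. Curvature in cells and at vertices is excluded by a single application of the change of variables formula. No geodesic is extended, and neither local compactness nor a group action is used. Besides the basic facts in Section 2, the only other tool is invariance of domain in the plane.

**Borrowed ideas.** From [X] we keep two ideas: choosing a base point at which the Tits angle is almost attained, and using the curvature gap that comes from having finitely many cell types. Building cells from minimizers of convex functions goes back to Kleiner's barycentric simplices [K]. A version with Busemann functions and horoballs was used for Hadamard manifolds by Avramidi and Nguyen Phan [AN]. Area ratios are used to detect flatness in [BKS].

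## 2. Standard facts

The following hold in every complete CAT(0) space. We write $\angle_x$ for the angle at $x$, $\angle=\sup_x\angle_x$ for the Tits angle, and $b_\xi$ for a Busemann function of an ideal point $\xi$.

**(A)** The functions $d_p=d(p,\cdot)$ and $b_\xi$ are convex and 1-Lipschitz. Along a unit-speed geodesic from $x$ towards $y$, their right derivatives at $x$ are $-\cos\angle_x(y,p)$ (for $x\neq p$) and $-\cos\angle_x(y,\xi)$. See [BH, II.3.6, II.8.22] and [KLM].

**(B)** For $x\ne y$ we have $\angle_x(y,\xi)+\angle_y(x,\xi)\le\pi$. If $c$ is a ray to $\zeta$, then $\angle_{c(s)}(\zeta,\xi)\to\angle(\zeta,\xi)$ as $s\to\infty$. See [BH, II.9.3, II.9.8].

**(C)** The Tits boundary is CAT(1), and $\angle=\min(d_T,\pi)$. In particular, its local geodesics of length at most $\pi$ are minimizing, and points at distance less than $\pi$ are joined by a unique minimizing geodesic. See [BH, II.1.4, II.9.13, II.9.20].

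**(D)** A nonempty closed convex set $C$ has a unique point $y$ nearest to $p$, and $d(x,y)^2\le d(p,x)^2-d(p,y)^2$ for all $x\in C$. See [BH, II.2.4].

**(E)** Local geodesics are geodesics. A closed, connected, locally convex subset is convex. See [BH, II.1.4, II.4.14].

We also use the usual local description of a CAT(0) 2-complex; see the preliminaries of [X], and [BH, I.7, II.5] for cells of constant curvature.

**(F)** The 2-cells have nonpositive curvature. A small ball about $y\in X$ is topologically the cone on a metric graph, the link $\operatorname{Lk}(y)$, and its radial segments are geodesics. Each 2-cell containing $y$ contributes a *wedge* to the ball. The angle of the wedge is the length of the corresponding edge of the link; it is a corner angle of the cell, or $\pi$, or $2\pi$. The angle $\angle_y$ is the distance in the link, truncated at $\pi$. Every cycle in the link has length at least $2\pi$.

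We call a point *regular* if it lies in an open 2-cell.

## 3. Proof of the theorem

We may assume $h<\pi$: if $h=\pi$, restrict $\gamma$ to $[\epsilon/2,\pi-\epsilon/2]$ and halve $\epsilon$. Put $\xi=\gamma(0)$ and $\eta=\gamma(h)$. Let $R>0$ bound the diameters of the cells.

Fix $\kappa>1$ such that:

- **(i)** no finite sum of wedge angles lies in $(2\pi,2\pi\kappa)$;
- **(ii)** the interior of every non-flat 2-cell contains a geodesic disc, of some radius $r$, with area at least $\kappa\pi r^2$.

Condition (i) can be met because the wedge angles take finitely many positive values. Condition (ii) can be met because there are finitely many cell types, and a small disc about a point of negative curvature has area greater than $\pi r^2$.

Choose $p\in X$ with $\theta=\angle_p(\xi,\eta)$ so close to $h$ that

$$
J:=\frac{\tan(\theta/2)}{\tan(h/2)}>\frac1\kappa,
\qquad
\sigma:=\cos\epsilon+\cos(h-\epsilon)-(1+\cos\theta)>0. \tag{1}
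$$

The second condition can be met because

$$\cos\epsilon+\cos(h-\epsilon)=2\cos\tfrac h2\cos(\tfrac h2-\epsilon)>2\cos^2\tfrac h2=1+\cos h.$$

Normalize $b_\xi(p)=b_\eta(p)=0$. Let $\Lambda$ be the union of the rays from $p$ to $\xi$ and to $\eta$. Since angles at points are at most Tits angles, (A) gives

$$
(b_\xi\circ c)'\le-\cos t,\qquad (b_\eta\circ c)'\le-\cos(h-t) \tag{2}
$$

along every ray $c$ to $\gamma(t)$.

### Step 1. The surface

For $z=(u,v)\in\mathbb R^2$, consider the closed convex set

$$C_z=\{b_\xi\le u\}\cap\{b_\eta\le v\}.$$

By (2), both Busemann functions decrease at rate at least $\cos(h/2)>0$ along rays to $\gamma(h/2)$. Hence $C_z$ is nonempty, and the Hausdorff distance between $C_z$ and $C_{z'}$ is at most $|z-z'|/\cos(h/2)$. Define

$$f(z)=\text{the point of }C_z\text{ nearest to }p .$$

If $z_n\to z$, then $d(f(z_n),C_z)\to0$ and $d(p,f(z_n))\to d(p,C_z)$, so $f(z_n)\to f(z)$ by (D). Thus $f$ is continuous. Put

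$$M=f(\mathbb R^2)\setminus\Lambda,\qquad \beta=(b_\xi,b_\eta):X\to\mathbb R^2,\qquad P=f\circ\beta:X\to X.$$

**Lemma 1.**

(a) *The map $\beta$ is a homeomorphism from $M$ onto an open subset of $\mathbb R^2$. Also $M=\{x\notin\Lambda:P(x)=x\}$, so $M$ is closed in $X\setminus\Lambda$.*

(b) *Regular points are dense in $M$. A connected open set of regular points that misses $\Lambda$ and meets $M$ is contained in $M$.*

*Proof.* (a) Suppose that $b_\eta(f(z))<v$. Then $f(z)$ is a local minimum of $d_p$ on the horoball $\{b_\xi\le u\}$, and hence a global one by convexity. The point of this horoball nearest to $p$ lies on the ray from $p$ to $\xi$, so $f(z)\in\Lambda$. The same holds if $b_\xi(f(z))<u$.

Therefore $\beta(f(z))=z$ on the open set $U=f^{-1}(X\setminus\Lambda)$. Since $M=f(U)$, this proves (a).

(b) An open planar disc does not embed in a graph, so no nonempty open subset of $M$ lies in the 1-skeleton. Now let $O$ be a connected open set of regular points missing $\Lambda$. Then $M\cap O$ is closed in $O$ by (a), and open in $O$ by invariance of domain. ∎

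### Step 2. The surface is flat away from $\Lambda$

**Lemma 2.** *Let $E\subset M$ be an open set of regular points and let $y\in X$. Suppose that each point of $E$ is joined to $y$ by a geodesic of length at most $r$ lying in $E\cup\{y\}$. Then $\operatorname{area}(E)<\kappa\pi r^2$.*

*Proof.* Let $x\in M$ be regular, and put $\alpha=\angle_x(\xi,\eta)$. The directions from $x$ to $p$, $\xi$ and $\eta$ do not lie in an open half of the circle of directions. Otherwise, by (A), a small move from $x$ would decrease all of $d_p$, $b_\xi$ and $b_\eta$, contradicting the definition of $f$.

So the three angles between these directions sum to $2\pi$. By (B) and the triangle inequality at $p$,

$$
\alpha=\bigl(\pi-\angle_x(p,\xi)\bigr)+\bigl(\pi-\angle_x(p,\eta)\bigr)
\ge\angle_p(x,\xi)+\angle_p(x,\eta)\ge\theta .
$$

Thus $\theta\le\alpha\le h$. Now consider the Lipschitz map

$$
\Psi=\left(\frac{b_\xi+b_\eta}{2\cos(\theta/2)},\ \frac{b_\xi-b_\eta}{2\sin(h/2)}\right):X\to\mathbb R^2 .
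$$

It is injective on $M$, because $\beta$ is. By (A), $b_\xi$ and $b_\eta$ are differentiable at $x$, with unit gradients at angle $\alpha$. So the two components of $\Psi$ have orthogonal gradients at $x$, of lengths

$$\frac{\cos(\alpha/2)}{\cos(\theta/2)}\qquad\text{and}\qquad\frac{\sin(\alpha/2)}{\sin(h/2)} .$$

Both lengths are at most $1$, so $\Psi(E)$ lies in the closed disc of radius $r$ about $\Psi(y)$. Their product, the Jacobian of $\Psi$, is at least $J$. The change of variables formula for injective Lipschitz maps gives $J\operatorname{area}(E)\le\pi r^2$. Now apply (1). ∎

**Lemma 3.** *Every point of $M'=\{y\in M:d(y,\Lambda)>R\}$ has a neighbourhood in $M$ that is convex in $X$ and isometric to a Euclidean disc.*

*Proof.* Let $N$ be a small open ball of radius $r$ about $y\in M'$. By Lemma 1, $M\cap N$ is the closure in $N$ of a union of open wedges. So it is the cone on a nonempty union $L$ of closed edges of $\operatorname{Lk}(y)$.

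A 2-cell contributing one of these wedges misses $\Lambda$, so its whole interior lies in $M$ by Lemma 1(b). By Lemma 2 and (ii), the cell is flat.

Next apply Lemma 2 to the union of finitely many of these open wedges. Its area is $r^2/2$ times the sum of their angles. That sum is therefore less than $2\pi\kappa$, and so at most $2\pi$ by (i). Hence $L$ is a finite graph of length at most $2\pi$.

Since $M$ is a surface without boundary, $L$ has no vertex of valence one. So $L$ contains a cycle, which has length at least $2\pi$ by (F). It follows that $L$ is a cycle of length exactly $2\pi$. Thus $M\cap N$, with its path metric, is a Euclidean disc, and $M'$ is a flat surface.

Antipodal points of $L$ are at distance $\pi$ in $\operatorname{Lk}(y)$, since a shorter path between them would create a cycle of length less than $2\pi$. This holds at every $y\in M'$. So straight segments of $M'$ are local geodesics of $X$, and hence geodesics by (E). Small discs in $M'$ are therefore isometrically embedded and convex in $X$. ∎

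### Step 3. A flat convex set

Consider the convex, 4-Lipschitz function

$$\varphi=(1+\cos\theta)\,d_p+b_\xi+b_\eta ,$$

and put $K=\{\varphi\le-5R\}$. By (1) and (2), along the ray $c_t$ from $p$ to $\gamma(t)$ we have

$$
\varphi(c_t(s))\le-\sigma s\qquad\text{for } t\in\{\epsilon,h-\epsilon\}. \tag{3}
$$

In particular, $K$ is nonempty.

At distance $s$ along the ray from $p$ to $\xi$ we have $b_\xi=-s$. There $b_\eta\ge-s\cos\theta$, by (A) and convexity. The same holds with $\xi$ and $\eta$ exchanged. So $\varphi\ge0$ on $\Lambda$, and therefore $d(K,\Lambda)>R$.

Since $x\in C_{\beta(x)}$, the map $P$ increases none of $d_p$, $b_\xi$, $b_\eta$. Hence $P(K)\subset K$. As $K$ misses $\Lambda$, Lemma 1(a) shows that $P$ retracts the closed convex set $K$ onto

$$F=K\cap M\subset M' .$$

So $F$ is closed and connected. It is locally convex by Lemma 3, and hence convex by (E).

In particular, $F$ is simply connected. Continuing an isometric chart of the flat surface $M'$ along paths in $F$ therefore gives a developing map $F\to\mathbb R^2$. This map sends each geodesic to a straight segment of the same length. Thus **$F$ is isometric to a closed convex subset of the plane**.

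### Step 4. The sector

Fix $q\in F$ and $t\in\{\epsilon,h-\epsilon\}$. We show that $F$ contains the ray from $q$ to $\gamma(t)$. Put

$$\mu=\frac{\sin(h-t)}{\sin h},\qquad \nu=\frac{\sin t}{\sin h},\qquad \psi=\mu b_\xi+\nu b_\eta .$$

Then $\mu,\nu>0$, the function $\psi$ is convex, and

$$
\mu\cos a+\nu\cos(h-a)=\cos(a-t)\qquad\text{for all }a. \tag{4}
$$

By (3), the point $y_n=P(c_t(n))$ lies in $F$ for large $n$. We have $d(p,y_n)\le n$. By (2) and (4), also $\psi(y_n)\le\psi(c_t(n))\le-n$. Hence $d(q,y_n)\to\infty$ and

$$\limsup_{n\to\infty}\frac{\psi(y_n)-\psi(q)}{d(q,y_n)}\le-1 .$$

Since $F$ is a closed convex planar set, a subsequence of the segments $[q,y_n]$ converges to a ray $c$ in $F$. By convexity of $\psi$, we have $\psi(c(s))\le\psi(q)-s$ for all $s\ge0$.

Let $\zeta$ be the endpoint of $c$, and put $a=\angle(\zeta,\xi)$ and $b=\angle(\zeta,\eta)$. By (A) and (B), the right derivative of $\psi\circ c$ tends to $-(\mu\cos a+\nu\cos b)$. This limit must be at most $-1$.

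Since $a+b\ge h$, we can choose $a'\in[0,a]$ with $h-a'\in[0,b]$. Then by (4),

$$1\le\mu\cos a+\nu\cos b\le\mu\cos a'+\nu\cos(h-a')=\cos(a'-t)\le1 .$$

Equality throughout forces $a=a'=t$ and $b=h-t$. By (C), $\zeta=\gamma(t)$.

So the planar convex set $F$ contains the rays from $q$ to $\gamma(\epsilon)$ and to $\gamma(h-\epsilon)$. Their convex hull $S$ is a flat sector of angle $h-2\epsilon<\pi$. Its Tits boundary is a minimizing geodesic from $\gamma(\epsilon)$ to $\gamma(h-\epsilon)$. By (C), $\partial_TS=\gamma([\epsilon,h-\epsilon])$. ∎

**Remark.** The proof also locates the sector. By (3) we may take $q=P(c_\epsilon(5R/\sigma))$. So for any $p$ satisfying (1), the cone point of $S$ can be chosen within distance $5R/\sigma$ of $p$.
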